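# Marginal manifolds and barriers away from the threshold in the mixed spherical energy landscapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-point complexity of the mixed spherical models suggested that marginal minima form a manifold only at the threshold energy, and that at any other energy typical marginal minima are separated by extensive barriers. We test both conclusions by constructing paths, without replicas. We prove that typical marginal minima above the threshold have no extensive barrier, and we find the leading barrier below it. In the 3+4 model, any two typical marginal minima of the same energy $E\ge E_{\rm th}$ are joined by a path with no extensive barrier, while just below the threshold the barrier between them is of order $N(E_{\rm th}-E)^3$. We also prove that flat manifolds of asymptotically marginal minima, of macroscopic diameter, exist over whole intervals of energy. In the 3+4 model they exist at every $E\in[-1.71,E_{\rm th})$.

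## 1 Introduction

Aging in mean-field glasses is often pictured as a drift along a manifold of marginal states [1]. In the pure spherical models these states all have one energy, the threshold $E_{\rm th}$. In the mixed models they occupy a range of energies, and some quenches age below the threshold, apparently on a restricted marginal manifold [2]. Whether the landscape contains such manifolds is a static question.

Kent-Dobias [3] approached it by counting the stationary points near a typical reference point, extending work on the pure models [4]. The replica symmetric count shows an overlap gap between marginal minima at every energy except $E_{\rm th}$. That paper concluded that typical marginal minima on both sides of the threshold are separated by extensive barriers, and it left atypical minima as an open problem.

Later work has added indirect evidence. Numerical solutions for persistent random walkers suggest that typical configurations at fixed energy become disconnected at $E_{\rm th}$ [5]. Asymptotic aging solutions with other limiting energies have been found under an ultrametric ansatz [6]. On the rigorous side, Hessian descent reaches the algorithmic energy $E_{\rm alg}$ [7], and message passing produces discrete trees of approximate stationary points at that one energy [8]. To our knowledge, none of these works determines the barriers between marginal minima or constructs manifolds over a range of energies.

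This paper does both. We do not dispute the count in [3], but we show that the inference from it to barriers fails above the threshold. We also show that atypical marginal minima do form manifolds below it.

Our main tool is a random walk in the soft modes of a function defined inside the sphere. The walk is a version of Subag's Hessian descent [7], close to the randomized form in [9]. What we add is that, from every starting point, it conserves the gradient, creates no unstable direction, and can be run continuously over a large family of random seeds. We combine it with Gaussian conditioning in the style of [10, 11] and with quiet planting [12]. The planted states are static relatives of those met in state following [2, 13].

In §2 we define the model, and in §3 we state the results. The walk is constructed in §4 and its isolated eigenvalues are controlled in §5. We calculate the barriers in §6, find the manifolds in §7, and conclude in §8. The appendices contain two Gaussian estimates and a count of the manifolds' centers.

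## 2 The model

We rescale configurations to the unit sphere $S\subset\mathbb R^N$ and work with the energy density $h=\sum_p h_p$. The $h_p$ are independent centered Gaussian homogeneous polynomials of degree $p$, and

$$\overline{h(x)h(x')}=\frac1N f(x\cdot x'),\qquad f(q)=\sum_{p\ge2}\gamma_pq^p. \tag{1}$$

The sum is finite, and at least two of the $\gamma_p\geq0$ are nonzero. Our example is the 3+4 model, $f(q)=\frac12(q^3+q^4)$. We write

$$b(t)=\sqrt{f''(t)},\qquad \rho(t)=\frac{tf''(t)}{f'(t)},\qquad a=f'(1),\qquad b_1=b(1),$$

$$u_f=f(1)(a+b_1^2)-a^2,\qquad v_f=a\big(b_1^2+f'''(1)\big)-b_1^4 .$$

By the Cauchy–Schwarz inequality, $u_f$ and $v_f$ are positive and $\rho$ is strictly increasing.

The stability of $s\in S$ is $\mu(s)=-s\cdot\nabla h(s)$. The Hessian on the sphere is the restriction of $\nabla^2h+\mu I$ to $s^\perp$. Its bulk spectrum is a semicircle centered at $\mu$ with radius $\mu_{\rm m}=2b_1$, so marginal points have $\mu=\mu_{\rm m}$. The threshold and algorithmic energies are

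$$E_{\rm th}=-\frac{a^2+f(1)(b_1^2-a)}{ab_1},\qquad E_{\rm alg}=-\int_0^1b(t)\,dt .$$

In the 3+4 model, $E_{\rm th}=-71/42\simeq-1.6905$ and $E_{\rm alg}\simeq-1.6995$. The marginal complexity is positive between about $-1.716$ and $-1.644$.

Inside the sphere we use the function

$$F(x)=h(x)-\int_{|x|^2}^1b(t)\,dt,\qquad M(x)=\nabla^2F(x). \tag{2}$$

On $S$ we have $F=h$, and $\nabla F(s)$ is the tangential gradient plus $(\mu_{\rm m}-\mu(s))s$. Marginal stationary points are therefore the zeros of $\nabla F$ on $S$. Order eigenvalues increasingly. By interlacing, the $j$th eigenvalue of the Hessian on the sphere is at least $\lambda_j(M(s))-|\nabla F(s)|$.

Exact stationary points are isolated at finite $N$, so a marginal manifold can only exist asymptotically. Call $s\in S$ *$\eta$-marginal* if $|\nabla F(s)|\le\eta$. Call it an *$\eta$-marginal minimum* if its Hessian also has no eigenvalue below $-\eta$.

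**Definition.** The model has *marginal manifolds at energy $E$ and overlap $t<1$* if, for every $\eta>0$, there is $c>0$ such that the following holds with probability tending to one. There is a continuous map $\Lambda:\mathbb S^{d-1}\to S$, with $d=\lfloor cN\rfloor$, such that:

- every image point is $\eta$-marginal and has energy within $\eta$ of $E$;
- $|\Lambda(\theta)\cdot\Lambda(\theta')-t|\le\eta$ whenever $\theta\cdot\theta'=0$.

They are *manifolds of minima* if every image point is an $\eta$-marginal minimum.

The image is connected and contains extensively many points at mutual distance about $\sqrt{2(1-t)}$. We do not require $\Lambda$ to be an embedding.

We use *typical* in the Kac–Rice sense. Fix a tolerance, and consider stationary points in a sufficiently small window around $(E,\mu)$. A statement holds for typical points if, on an event of probability tending to one, the exceptions number at most $e^{-cN}$ times the expected total. When the annealed complexity is correct, as assumed in [3] following [14], the exceptions are an exponentially small fraction of the points actually present.

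## 3 Results

### 3.1 Lifting from the ball to the sphere

The other results rest on the fact that points and curves inside the ball have copies on the sphere.

**Theorem 1.** *Fix $\eta,r>0$. There is $c>0$ such that the following holds with probability tending to one. Let $X$ be any point, or any curve of length at most $N$, in the shell $r\le|x|\le1$, and let $\sigma$ be any unit vector. Then there is a continuous map $\Lambda:X\times\mathbb S^{d-1}\to S$, with $d=\lfloor cN\rfloor$, such that $s=\Lambda(x,\theta)$ satisfies:*

1. *$|h(s)-F(x)|$, $|\nabla F(s)-\nabla F(x)|$ and $|\sigma\cdot(s-x)|$ are at most $\eta$.*
2. *$\lambda_j(M(s))\ge\min\{\lambda_j(M(x)),0\}-\eta$ for every $j$.*
3. *$\big|\Lambda(x,\theta)\cdot\Lambda(x,\theta')-|x|^2\big|\le\eta$ whenever $\theta\cdot\theta'=0$.*
4. *$s=x$ if $|x|=1$.*

In particular, every local minimum of $F$ in the interior of the shell is the *center* of a manifold of marginal minima.

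### 3.2 Barriers around typical minima

The barrier of a continuous path in $S$ starting at $\sigma$ is the maximum of $h-h(\sigma)$ along it. Let $\mathcal B_\sigma(q)$ be the infimum of the barrier over paths that reach overlap $q$ with $\sigma$. Let $\mathcal B(\sigma,\sigma')$ be the infimum over paths that end at $\sigma'$. These are barriers per spin. Write $\Delta=1-q$.

**Theorem 2.** *Let $\sigma$ be a typical stationary point with energy $E$ and stability $\mu$. The following hold up to an arbitrarily small additive tolerance, with $N\to\infty$ taken first.*

*(a) For $0<q<1$, with the explicit functions $V$ and $\Phi$ of §6,*

$$\max_{[q,1]}V-E\ \le\ \mathcal B_\sigma(q)\ \le\ \max_{[q,1]}\Phi-E .$$

*(b) If $\mu=\mu_{\rm m}$, then*

$$\mathcal B_\sigma(q)=\frac{v_f}{2u_f}\max\{E_{\rm th}-E,0\}\,\Delta^2+O(\Delta^3). \tag{3}$$

*If also $E>E_{\rm th}$ and $\Delta$ is small enough, then $\mathcal B_\sigma(q)=0$. The path can be chosen to end at energy $E-\frac{v_f}{2u_f}(E-E_{\rm th})\Delta^2+O(\Delta^3)$.*

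*(c) If $E>E_{\rm th}$ and $\Delta$ is small and fixed, then as $\mu\downarrow\mu_{\rm m}$,*

$$\mathcal B_\sigma(q)=\frac{u_f}{2v_f}\,\frac{(\mu-\mu_{\rm m})^2}{E-E_{\rm th}}+O\big((\mu-\mu_{\rm m})^3\big).$$

*(d) In the 3+4 model, let $\sigma,\sigma'$ be typical marginal minima of energy $E$. If $E\ge E_{\rm th}$, then $\mathcal B(\sigma,\sigma')=0$. If $E_{\rm th}-E$ is positive and small and $\sigma\cdot\sigma'\le\frac12$, then for constants $c,C>0$,*

$$c\,(E_{\rm th}-E)^3\le\mathcal B(\sigma,\sigma')\le C\,(E_{\rm th}-E)^3 .$$

The two sides of the threshold are thus very different.

- **Below the threshold,** typical marginal minima are enclosed by extensive barriers. This proves that half of the conclusion of [3].
- **Above the threshold,** they are not enclosed. One can leave them and descend extensively without first climbing extensively. This includes the most numerous marginal minima.

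There is no conflict with the finding in [3] that nearby stationary points lie higher in energy. A descending path need not pass near any of them.

### 3.3 Geometry of marginal states

**Theorem 3.** *(a) In the 3+4 model, let $E\in[-1.71,-1.67]$. There are marginal manifolds at energy $E$ for every overlap $t<1$ sufficiently close to one. If $E<E_{\rm th}$, they are manifolds of minima. Otherwise each of their points has at most one Hessian eigenvalue below $-\eta$.*

*(b) Every mixed model with $\gamma_2=0$ has manifolds of marginal minima at all energies in some interval $(E_{\rm alg}-\epsilon,E_{\rm alg})$.*

This theorem assumes nothing about the complexity. The range of minima in (a) contains $[E_{\rm alg},E_{\rm th})$, and so covers the subthreshold energies reached by quenches from the ergodic phase in [2]. Typical marginal minima at these energies cannot lie on the manifolds, by (3). Typical and atypical minima of the same energy therefore have different geometry.

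## 4 Construction of the lift

Let $D=\{r/2\le|x|\le2\}$. We need only the following properties of the landscape, proved in Appendix A.

**Lemma 4.** *With probability $1-e^{-cN}$, the derivatives of $F$ up to order five are bounded in operator norm on $D$ by a constant $C$. For each $\varepsilon>0$ there are $K(\varepsilon)$ and $c(\varepsilon)>0$ such that, with probability tending to one, every $M(x)$ with $x\in D$ has at most $K(\varepsilon)$ eigenvalues below $-\varepsilon$ and at least $c(\varepsilon)N$ in $[-\varepsilon,\varepsilon]$.*

Fix such a landscape. Constants never depend on $N$, and subscripts show their dependence on tolerances. Given $\eta$, we choose $\varepsilon$ small, then a number of steps $n$ large, then $N$ large. We write ${\rm tr}=\frac1N{\rm Tr}$.

**The walk.** Let $\psi$ be a smooth cutoff equal to one on $[-\varepsilon/2,\varepsilon/2]$ and to zero outside $[-\varepsilon,\varepsilon]$. Define

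$$A(x)=\frac{\psi(M(x))}{\sqrt{{\rm tr}\,\psi(M(x))^2}} .$$

Then

$${\rm tr}\,A^2=1,\qquad |{\rm tr}\,AMA|\le\varepsilon,\qquad {\rm tr}\,AM^2A\le\varepsilon^2 .$$

By Lemma 4 and the Fourier representation of $\psi$, the matrix $A$ is bounded and Lipschitz in operator norm, with constant $C_\varepsilon$.

Let $Z_0,\dots,Z_{n-1}$ be independent $N\times d$ matrices with independent $\mathcal N(0,1/N)$ entries. Starting from $x_0\in X$, set

$$x_{i+1}=x_i+\delta A(x_i)Z_i\theta,\qquad \delta^2=\frac{1-|x_0|^2}{n},\qquad \Lambda(x_0,\theta)=\frac{x_n}{|x_n|}. \tag{4}$$

Property 4 is immediate.

Fix $(x_0,\theta)$, so that the vectors $g_i=Z_i\theta$ are independent $\mathcal N(0,I/N)$. Let $O$ be a function with three bounded derivatives, and define its drift by $\mathcal LO=\frac12{\rm tr}(A\,\nabla^2O\,A)$. Expand $O(x_{i+1})$ to second order and condition on the past. Except with probability $e^{-c_1N}$, where $c_1$ depends on $\varepsilon$ and $n$:

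- $|g_i|\le2$;
- the term linear in $g_i$ is at most $n^{-3/2}$;
- the quadratic term is within $n^{-3/2}$ of its mean $\delta^2\mathcal LO(x_i)$.

The remainder is $O_\varepsilon(n^{-3/2})$. Summing over the steps gives

$$O(x_k)-O(x_0)=\delta^2\sum_{i<k}\mathcal LO(x_i)+O_\varepsilon(n^{-1/2}). \tag{5}$$

Since $\mathcal L|x|^2=1$, induction on $k$ shows that the walk stays well inside $D$ and ends at $|x_n|^2=1+O_\varepsilon(n^{-1/2})$.

**Conserved quantities.** We have $|\mathcal LF|\le\varepsilon/2$ and $\mathcal L(\sigma\cdot x)=0$. To treat the gradient, note that Lemma 4 gives

$${\rm tr}\,W^TM(y)W\ge-\varepsilon\,{\rm tr}\,W^TW-O_\varepsilon(1/N) \tag{6}$$

for every $y\in D$ and every matrix $W$ with $\|W\|\le C_\varepsilon$. For a vector $w$, write $T_w=\partial_wM(x)$. Take $|w|=1$, $W=A(x)$ and $y=x+\alpha w$ in (6). Then

$$\alpha\,{\rm tr}\,AT_wA\ge-3\varepsilon-C\alpha^2 .$$

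Choosing $\alpha=\pm\sqrt\varepsilon$ gives $|{\rm tr}\,AT_wA|\le C\sqrt\varepsilon$. In words, the soft modes cannot shift at first order, because moving in one of the two directions would make them unstable.

Now let $O(x)=|w(x)|^2$, with $w(x)=\nabla F(x)-\nabla F(x_0)$. Its Hessian is $2M^2+2T_{w(x)}$, so

$$\mathcal LO\le\varepsilon^2+C\sqrt\varepsilon .$$

By (5), property 1 holds for fixed $(x_0,\theta)$.

If $\theta\cdot\theta'=0$, the two walks have independent seeds. The increment of $x_i\cdot x_i'$ is

$$\delta\,x_i'\cdot Ag_i+\delta\,x_i\cdot A'g_i'+\delta^2\,g_i\cdot AA'g_i' .$$

Each term is conditionally centered, and is at most $n^{-3/2}$ except with probability $e^{-c_1N}$. This gives property 3 for a fixed pair. Property 2 follows from (5) applied to finitely many more functions, described in §5.

**Uniformity.** For $d\le N/4$, all the $Z_i$ have norm at most 2 with probability $1-e^{-cN}$. Each step of (4) is then $C_\varepsilon$-Lipschitz in $(x_i,\theta,\delta)$, and $\delta$ is Hölder continuous in $x_0$. It therefore suffices to prove the estimates, with half the tolerance, on a net of points $(x_0,\theta)$ and of triples $(x_0,\theta,\theta')$ with $\theta\perp\theta'$. The mesh $\kappa$ of the net depends only on $\eta$, $\varepsilon$ and $n$. Walks off the net stay close to walks on it, and so also remain in $D$.

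The net has $O_\kappa(N)(C/\kappa)^{2d}$ elements. For $d=\lfloor cN\rfloor$ with $c$ small, this is less than $e^{c_1N/2}$. By the union bound, some choice of the $Z_i$ works for the whole net. This proves Theorem 1, given the next section.

## 5 Controlling the isolated eigenvalues

We first take (6) to second order. Fix $\tau=\eta/4$. Let $|w|=1$, $T=T_w$ and $Q=\partial_w^2M(x)$. Let $G$ be any symmetric matrix with

$$0\le G\le2/\tau,\qquad GMG\le G .$$

Use $W=(I-\alpha GT)A$ and $y=x+\alpha w$ in (6), and average over the sign of $\alpha$. The odd orders cancel. Between the two factors of $A$, the coefficient of $\alpha^2$ is

$$\tfrac12Q-2TGT+TGMGT\le\tfrac12Q-TGT .$$

For small $\alpha$ we have ${\rm tr}\,W^TW\le2$. Since ${\rm tr}\,A^2=1$, the remainder is at most $C_\eta|\alpha|^3$, with a constant independent of $\varepsilon$. Hence

$$\alpha^2\,{\rm tr}\,A\big(\tfrac12Q-TGT\big)A\ge-4\varepsilon-C_\eta|\alpha|^3 .$$

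Taking $\alpha=\varepsilon^{1/3}$ gives

$${\rm tr}\,A\big(\tfrac12Q-TGT\big)A\ge-C_\eta\,\varepsilon^{1/3}. \tag{7}$$

Now consider the finitely many levels $\ell\in\{-\tau,-2\tau,\dots\}$ down to just below $-C$. For each, choose a smooth nonincreasing function $\zeta$ equal to one below $\ell-\tau$ and to zero above $\ell$. Define the smoothed eigenvalue count

$$\Theta(x)={\rm Tr}\,\zeta(M(x)).$$

Its first three derivatives are bounded independently of $N$. Indeed, $\zeta(M(x))$ has derivatives bounded in operator norm, and its rank is at most $K(\tau)$ everywhere. Its $k$th directional derivative is a limit of finite differences, so has rank at most $(k+1)K(\tau)$. Thus (5) applies to $\Theta$.

Let $(\lambda_j,e_j)$ be the eigenpairs of $M(x)$, and let $T_j,Q_j$ correspond to $w=e_j$. We use second-order perturbation theory and the symmetry of the tensors $\nabla^3F$ and $\nabla^4F$. They give

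$$\mathcal L\Theta=\frac12\sum_j\zeta'(\lambda_j)\,{\rm tr}\,AQ_jA+\frac1{2N}\sum_{j,k}\frac{\zeta'(\lambda_j)-\zeta'(\lambda_k)}{\lambda_j-\lambda_k}\,|AT_je_k|^2 ,$$

where the quotient means $\zeta''(\lambda_j)$ for equal eigenvalues.

Let $J=\{j:\lambda_j<-\tau/2\}$, which has at most $K(\tau/2)$ elements. Pairs with both indices outside $J$ contribute nothing to the double sum. Pairs with both inside contribute $O_\varepsilon(1/N)$. The remaining pairs give

$$\mathcal L\Theta=\sum_{j:\lambda_j<-\tau}\zeta'(\lambda_j)\,{\rm tr}\,A\big(\tfrac12Q_j-T_jG_jT_j\big)A+O_\varepsilon(1/N),\qquad G_j=\sum_{k\notin J}\frac{e_ke_k^T}{\lambda_k-\lambda_j}.$$

Here $0\le G_j\le2/\tau$, and $G_jMG_j\le G_j$ because $\lambda_j<0$. Since $\zeta'\le0$, inequality (7) gives $\mathcal L\Theta\le C_\eta\varepsilon^{1/3}$. For small $\varepsilon$ and large $n$, (5) then yields $\Theta(s)\le\Theta(x_0)+\frac12$.

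It follows that $M(s)$ has no more eigenvalues at or below $\ell-\tau$ than $M(x_0)$ has below $\ell$. Given $j$, take the largest level $\ell\le\lambda_j(M(x_0))$. Then

$$\lambda_j(M(s))>\ell-\tau\ge\min\{\lambda_j(M(x_0)),0\}-2\tau ,$$

which is property 2.

## 6 Calculation of the barriers

### 6.1 The landscape around a reference point

Fix a unit vector $\sigma$. We need two laws for $h$, each with a mean of the form $m(x\cdot\sigma)$.

Under the *conditioned law*, $\sigma$ is stationary with energy $E$ and stability $\mu$. Gaussian regression gives

$$m(q)=\frac{\mu a+E(a+b_1^2)}{u_f}f(q)-\frac{\mu f(1)+Ea}{u_f}\,qf'(q), \tag{8}$$

and we set $\nu(q)=f'(q)^2/a$.

Under the *planted law*, used in §7, we add to $h$ the mean $m(q)=-\sum_p\alpha_pq^p$, and we set $\nu=0$.

In both cases, for $y\perp\sigma$, the field $h(q\sigma+y)-h(q\sigma)$ is centered with covariance

$$\frac1N\big[f(q^2+y\cdot y')-f(q^2)-\nu(q)\,y\cdot y'\big]. \tag{9}$$

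For $t\ge q^2$, define

$$U(q,t)=m(q)-\sqrt{(t-q^2)\big(f'(t)-\nu(q)\big)}-\int_t^1b .$$

With $w=\sqrt{(f'(t)-\nu)/(t-q^2)}$, its derivatives are

$$\partial_tU=-\frac{(w-b(t))^2}{2w},\qquad \partial_qU=m'+qw+\frac{\nu'}{2w}. \tag{10}$$

For $0<q<1$, the equality $w=b(t)$ holds at the zeros of

$$\omega(t)=f'(t)-\nu(q)-(t-q^2)f''(t).$$

This function is positive at $t=q^2$, by Cauchy–Schwarz, and has derivative $-(t-q^2)f'''(t)$. It therefore has a unique zero $t_*(q)>q^2$, smooth in $q$, and $t_*\to0$ as $q\to0$.

Under the conditioned law $t_*<1$. This follows from $a-f'(q)<(1-q)b_1^2$ and $a+f'(q)\le(1+q)a$, which give $\omega(1)<0$. We define

$$V(q)=U(q,1),\qquad \Phi(q)=U(q,t_*(q)).$$

The function $V$ is the replica symmetric zero-temperature Franz–Parisi potential [15], also considered in [3]. The function $\Phi$ is the energy that the two-stage algorithms of [8, 11] reach at fixed overlap.

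**Lemma 5.** *Fix $\eta>0$ and a compact interval $I\subset(0,1)$ on which $t_*<1$. Under either law, the following hold with probability $1-e^{-cN}$.*

*(a) $F(x)\ge U(x\cdot\sigma,|x|^2)-\eta$ for all $|x|\le1$.*

*(b) There is a curve $x(q)$, $q\in I$, with Lipschitz constant independent of $N$, such that*

$$x(q)\cdot\sigma=q,\qquad t_*(q)-\eta\le|x(q)|^2\le t_*(q),\qquad |F(x(q))-\Phi(q)|\le\eta .$$

*Under the conditioned law, the same statements hold for typical stationary points.*

The proof is in Appendix B.

Theorem 2(a) now follows. A path on $S$ that reaches overlap $q$ crosses every overlap in $[q,1]$, so Lemma 5(a) gives the lower bound.

For the upper bound, take $I=[q-\kappa,1-\kappa]$ and join $\sigma$ to $x(1-\kappa)$ by a segment. The segment has length at most $\sqrt{2\kappa}$, so $F$ changes along it by $O(\sqrt\kappa)$. Lift the resulting curve by Theorem 1, at fixed $\theta$ and with tolerance less than $\kappa$. The lift starts at $\sigma$, passes overlap $q$, and has energy close to $F$ throughout. Finally let $\kappa\to0$.

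### 6.2 Expansion near the reference point

The mean (8) is affine in $(E,\mu)$. Therefore

$$\begin{aligned}V(q)-E&=(\mu-\mu_{\rm m})k(q)-(E-E_{\rm th})\big(1-g(q)\big)+R_V(q),\\ \Phi(q)-E&=(\mu-\mu_{\rm m})k(q)-(E-E_{\rm th})\big(1-g(q)\big)+R_\Phi(q),\end{aligned} \tag{11}$$

where $R_V$ and $R_\Phi$ depend only on $f$ and vanish at $q=1$, and

$$k(q)=\frac{af(q)-f(1)qf'(q)}{u_f},\qquad g(q)=\frac{(a+b_1^2)f(q)-aqf'(q)}{u_f}.$$

Direct differentiation gives

$$k=\Delta+O(\Delta^2),\qquad 1-g=\frac{v_f}{2u_f}\Delta^2+O(\Delta^3),\qquad g'=\frac{af'(q)\,[\rho(1)-\rho(q)]}{u_f}.$$

In particular $g'>0$ on $(0,1)$. So $1-g$ lies between two positive multiples of $\Delta^2$ on all of $[0,1]$.

At $(E_{\rm th},\mu_{\rm m})$ we have $m'=-b_1f'(q)/a-qf''(q)/b_1$, and (10) factorizes:

$$\partial_qU=\frac{\big(b_1w-f''(q)\big)\big(qaw-b_1f'(q)\big)}{ab_1w}. \tag{12}$$

This is $R_V'$ when $t=1$. It is $R_\Phi'$ when $t=t_*$, because $\partial_tU$ vanishes there. In both cases $w=b_1+O(\Delta)$, so both factors are $O(\Delta)$. Hence $R_V$ and $R_\Phi$ are $O(\Delta^3)$.

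The two bounds in Theorem 2(a) thus agree to order $\Delta^2$, which proves (b). For (c), the maximum in either bound is attained at $\Delta=O(\mu-\mu_{\rm m})$. To leading order it is the maximum of

$$(\mu-\mu_{\rm m})\Delta-\frac{v_f}{2u_f}(E-E_{\rm th})\Delta^2 ,$$

and the neglected terms are $O((\mu-\mu_{\rm m})^3)$.

### 6.3 Connecting two minima

The curve of Lemma 5 approaches the origin as $q\to0$, where $F(0)=\Phi(0)=E_{\rm alg}$. Given two typical marginal minima of energy $E$, follow their curves down to $q=\kappa$. Join the two ends by a radial segment and a circular arc in the shell $\kappa\le|x|\le\sqrt{t_*(\kappa)}$. On this joining piece, $F\to E_{\rm alg}$ uniformly as $\kappa\to0$. Lifting the whole curve gives

$$\mathcal B(\sigma,\sigma')\le\max_{[0,1]}\Phi-E. \tag{13}$$

By (11), the barrier vanishes for every $E\ge E_{\rm th}$ in any model with $R_\Phi\le0$.

We verify a stronger inequality for the 3+4 model. Write $t_*=q^2(1+z)$. The equation $\omega=0$ becomes

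$$\tfrac32z^2+q^2(6z^2+4z^3)=\tfrac67\Delta^2 .$$

At $z=\Delta/4$ the left side is at most $\frac{17}{32}\Delta^2$, so $z>\Delta/4$.

Consider the two factors in (12), with $w=b(t_*)$. Cauchy–Schwarz gives $f''(q)\le b_1b(q^2)$, so the first is at least $b_1[b(t_*)-b(q^2)]$. For the second,

$$\begin{aligned}\frac{q^2a^2w^2-b_1^2f'(q)^2}{147q^4/4}&=(1+z)+2q^2(1+z)^2-\frac3{49}(3+4q)^2\\&\ge\Delta\Big[\frac{22-50q}{49}+\frac14+q^2\Big]\ge0.4\,\Delta .\end{aligned}$$

Both factors are positive on $(0,1)$, and both are at least a constant times $\Delta$ on $[\frac12,1)$. Integrating from $q=1$ gives

$$R_\Phi(q)\le-c\Delta^3\qquad\text{on }[0,1].$$

For $E\ge E_{\rm th}$, (13) is therefore zero. For $E<E_{\rm th}$ it is at most

$$\max_\Delta\big[C(E_{\rm th}-E)\Delta^2-c\Delta^3\big]=O\big((E_{\rm th}-E)^3\big).$$

Conversely, $V-E\ge c(E_{\rm th}-E)\Delta^2-C\Delta^3$ for small $\Delta$. Taking $\Delta$ to be a small multiple of $E_{\rm th}-E$ in Theorem 2(a) gives the matching lower bound. This proves (d).

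## 7 Finding the centers of the manifolds

By Theorem 1, it remains to find approximate local minima of $F$ inside the ball. We find them under the planted law, then show that they exist in the original model.

**Centers under the planted law.** With $\nu=0$ and $t=t_*(q)$, the equation $\omega=0$ reads $q^2=t-f'(t)/f''(t)$. Differentiating this relation and using (10) gives

$$\Phi=m(q)-\frac{f'(t)}{b(t)}-\int_t^1b,\qquad \Phi'=m'(q)+qb(t),\qquad \Phi''=m''(q)+b(t)\rho(t). \tag{14}$$

Suppose that $\Phi'(q)=0$ and $t<1$. By (10), $\partial_tU$ vanishes to second order on the curve $t=t_*$. Thus $\nabla U=0$ at $(q,t)$, and the only second derivative that can be nonzero is $\partial_q^2U=\Phi''(q)$.

Let $x=x(q)$ be the point from Lemma 5(b). Lemma 5(a) and Taylor's theorem for $U$ give, for all small $y$,

$$F(x+y)\ge F(x)+\tfrac12\Phi''(q)(\sigma\cdot y)^2-C|y|^3-C\eta .$$

Compare this with the Taylor expansion of $F$. First take $y$ of length $\eta^{1/2}$ opposite to the gradient. Then take any $y$ of length $\eta^{1/3}$ and average over its sign. These choices give

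$$|\nabla F(x)|\le C\eta^{1/2},\qquad M(x)\ge\Phi''(q)\,\sigma\sigma^T-C\eta^{1/3}I. \tag{15}$$

So $x$ is an approximate stationary point of $F$ with value close to $\Phi(q)$. It has at most one unstable direction, and none if $\Phi''(q)\ge0$.

**Removing the planting.** With the uniform probability measure on $S$, define

$$Z=\int_Sd\sigma\,\exp\Big[-N\sum_p\frac{\alpha_p}{\gamma_p}h_p(\sigma)\Big],\qquad \xi(r)=\sum_p\frac{\alpha_p^2}{\gamma_p}r^p .$$

This is the partition function of a spherical model with covariance $\xi$. We use the replica symmetry criterion of Talagrand [16], with the free energy formula for general mixtures [17]. It states that if

$$\xi(r)+r+\log(1-r)\le0\qquad\text{for all }0\le r<1, \tag{16}$$

then $\frac1N\log Z\to\frac12\xi(1)=\frac1N\log\overline Z$ in probability.

Weighting the disorder by $Z/\overline Z$ produces exactly the planted law, with $\sigma$ uniform. Let $\mathcal E$ be the event that no point has the radius, value, gradient and number of unstable directions found above, within the stated tolerances. This event does not refer to $\sigma$. We have shown that $\overline{Z1_{\mathcal E}}\le e^{-cN}\overline Z$. Under (16), therefore,

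$$\mathbb P(\mathcal E)\le\mathbb P\big(Z<e^{-cN/2}\overline Z\big)+e^{-cN/2}\to0 .$$

Together with Theorem 1, this gives a criterion valid for any $f$: *if (16) holds, $t_*(q)<1$ and $\Phi'(q)=0$, then there are marginal manifolds at energy $\Phi(q)$ and overlap $t_*(q)$. They are manifolds of minima if $\Phi''(q)\ge0$.*

**The 3+4 model.** Given $t$, the conditions $\Phi=E$ and $\Phi'=0$ are two nonsingular linear equations for $\alpha_3$ and $\alpha_4$. Their solution is continuous in $t$. At $t=1$ we have $q^2=11/18$ and

$$\alpha_3q^3=-4E-\tfrac{13}2,\qquad \alpha_4q^4=3E+\tfrac{16}3,\qquad q^2\Phi''=12\,(E_{\rm th}-E).$$

The center is thus stable below the threshold.

Condition (16) reads

$$2\alpha_3^2+2\alpha_4^2r\le\varphi(r),\qquad \varphi(r)=-\frac{r+\log(1-r)}{r^3}=\sum_{k\ge2}\frac{r^{k-3}}k .$$

The left side is convex in $E$, so it suffices to check the two ends of the energy interval. The function $\varphi$ is convex, so it lies above its tangent lines.

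| $E$ | Upper bound on the left side | Lower bound on $\varphi$ | Tangent taken at |
|---|---|---|---|
| $-1.71$ | $1.014+0.593\,r$ | $1.115+0.505\,r$ | $r=0.70$ |
| $-1.67$ | $0.284+1.500\,r$ | $0.360+1.520\,r$ | $r=0.78$ |

The inequality holds with margin at least $0.013$ on $(0,1)$. It therefore persists for $t$ slightly less than one, as does $\Phi''>0$ when $E<E_{\rm th}$. This proves Theorem 3(a).

**Models without a 2-spin term.** Let $p\ge3$ be the lowest degree in $f$, and plant only that degree. Then $\Phi'(q)=0$ requires $\alpha_p=\alpha(q)$, where $\alpha(q)=b(t_*)/(pq^{p-2})$. At such a point, (14) gives

$$\Phi''=pq^{p-1}\alpha'(q)=b(t_*)\big[\rho(t_*)-(p-1)\big]>0 .$$

Along this family the energy has derivative $-\alpha'(q)q^p<0$, and it tends to $E_{\rm alg}$ as $q\to0$. In the same limit,

$$\frac{\alpha(q)^2}{\gamma_p}\to\beta_{\rm d}^2=\frac{(p-1)^{p-1}}{p(p-2)^{p-2}} .$$

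Maximizing $r^{p-2}(1-r)$ shows that $p\beta_{\rm d}^2r^{p-1}\le r/(1-r)$, with equality at only one point of $(0,1)$. Integration gives $\beta_{\rm d}^2<-[r+\log(1-r)]/r^p$. The right side diverges at both ends of $(0,1)$, so the inequality has a uniform margin. Condition (16) therefore holds for small $q$, which proves Theorem 3(b).

## 8 Conclusion

The threshold energy is where typical marginal minima lose their barriers. This holds locally in every mixed model. In the 3+4 model it also holds globally: the threshold is the lowest energy at which typical marginal minima are connected to one another without extensive barriers, and the barrier opens cubically below it.

Marginal manifolds, by contrast, are not confined to the threshold. They exist below it, through atypical minima. Aging at a subthreshold energy is therefore compatible with motion on a marginal manifold, although we have not shown that the dynamics selects the manifolds constructed here.

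Three questions remain. We have found the exponent of the cubic barrier but not its coefficient. We have not excluded one unstable direction on the manifolds at and above the threshold. Finally, our manifolds are flat in the limit $N\to\infty$, and we do not know how the exact minima at finite $N$ are distributed near them.

## A Details of the uniform spectral bounds

The derivatives of $h$ of any fixed order are bounded in operator norm on a fixed ball with probability $1-e^{-cN}$; see [18] or [8, Proposition 1.13]. The radial term in (2) is smooth on $D$, with bounds independent of $N$. This proves the first part of Lemma 4.

The same bounds hold under the planted law. They also hold under the conditioned law, since regression changes $h$ by multiples of $f(x\cdot\sigma)$, $(x\cdot\sigma)f'(x\cdot\sigma)$ and $f'(x\cdot\sigma)\,x\cdot\nabla^\perp h(\sigma)$, with bounded coefficients.

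At fixed $x$, the restriction of $M(x)$ to $x^\perp$ is $b(|x|^2)(W+2I)$, where $W$ is a GOE matrix with limiting spectrum $[-2,2]$. Interlacing changes eigenvalue counts by at most two. We use two large deviation results.

- The probability that $W$ has $k$ eigenvalues below $-2-\varepsilon$ is at most $e^{-NkI(\varepsilon)+o(N)}$, with $I(\varepsilon)>0$ [19, Theorem A.9].
- A fixed deviation of the empirical spectrum from the semicircle has probability at most $e^{-cN^2}$ [20].

Since $M$ is Lipschitz, it suffices to check the claims at tolerance $\varepsilon/2$ on a net of $(C/\varepsilon)^N$ points. The union bound succeeds once $k=K(\varepsilon)$ is large enough. The same net argument for the bulk is used in [7].

## B Details of the landscape around a reference point

**Lower bound.** Fix $q$ and $t$, and consider the sphere $|y|^2=t-q^2$ in $\sigma^\perp$. The covariance (9) is a polynomial in $y\cdot y'$ with nonnegative coefficients. Hence

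$$\overline{\big[h(q\sigma+y)-h(q\sigma+y')\big]^2}\le\frac{f'(t)-\nu}{N}\,|y-y'|^2 .$$

The Sudakov–Fernique inequality compares this field with a linear one. It bounds the expected minimum of $h$ below by $m(q)-\sqrt{(t-q^2)(f'(t)-\nu)}$. Gaussian concentration gives the same bound, up to $\eta/2$, with probability $1-e^{-cN}$. A finite grid in $(q,t)$ and the derivative bounds make it uniform. This proves Lemma 5(a).

**The curve.** Fix $q$ and put $\chi=1/b(t_*)$. Starting from $x_0=q\sigma$, iterate

$$x_{k+1}=x_k+d_k,\qquad d_k=-\chi P_k\nabla h(x_k),$$

where $P_k$ projects orthogonally to $\sigma,d_0,\dots,d_{k-1}$. Let $t_k=|x_k|^2$, and adopt the convention $f'(t_{-1})=\nu$.

We claim that, given the previous steps, the field $h(x_k+y)-h(x_k)$ on the range of $P_k$ is centered Gaussian with covariance

$$\frac1N\big[f(t_k+y\cdot y')-f(t_k)-f'(t_{k-1})\,y\cdot y'\big].$$

For $k=0$ this is (9). Suppose it holds for $k$. The linear part of the field is $y\cdot P_k\nabla h(x_k)$. It is independent of the remainder $R(y)$, whose covariance has $f'(t_k)$ in place of $f'(t_{k-1})$. For $y\perp d_k$ in the range of $P_k$,

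$$h(x_{k+1}+y)-h(x_{k+1})=R(d_k+y)-R(d_k).$$

The covariance of the right side is the claimed one for $k+1$.

It follows that, up to arbitrarily small errors and with probability $1-e^{-cN}$,

$$t_{k+1}-t_k=\chi^2\big[f'(t_k)-f'(t_{k-1})\big],\qquad h(x_{k+1})-h(x_k)=-\frac{t_{k+1}-t_k}{\chi}.$$

Here we used chi-square concentration, and the fact that $R(d_k)$ is conditionally centered with variance $O(1/N)$. Also $h(x_0)$ concentrates at $m(q)$. Summing gives the limiting recursion

$$t_{k+1}=q^2+\chi^2\big[f'(t_k)-\nu\big],\qquad h(x_k)=m(q)-(t_k-q^2)\,b(t_*).$$

The map $t_k\mapsto t_{k+1}$ is increasing, strictly convex, and tangent to the diagonal at $t_*$. So $t_k$ increases strictly to $t_*$, and $F(x_k)\to\Phi(q)$. By Dini's theorem the convergence is uniform on $I$. Choose $K$ large and set $x(q)=x_K$.

For fixed $K$, the limiting step lengths and the gap $t_*-t_K$ are bounded below on $I$. As long as the actual step lengths exceed half that lower bound, the projections and iterates are Lipschitz in $q$, with a constant independent of $N$. Apply the estimates on a sufficiently fine fixed grid in $I$. The step lengths then cannot fall to half the bound between grid points, so the estimates extend to all of $I$. This proves Lemma 5(b).

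**Typical points.** The Kac–Rice formula expresses the expected number of exceptions as an integral over the window. Its integrand is that for all stationary points, with $\overline{|\det{\rm Hess}|}$ replaced by $\overline{|\det{\rm Hess}|\,1_{\rm fail}}$. Both averages are under the conditioned law, for which the Hessian is a GOE matrix shifted by $\mu$. By Cauchy–Schwarz,

$$\overline{|\det{\rm Hess}|\,1_{\rm fail}}\le\Big(\overline{|\det{\rm Hess}|^2}\Big)^{1/2}e^{-cN/2}.$$

The first absolute moment of the determinant is $e^{N\mathcal D(\mu)+o(N)}$, where $\mathcal D$ is the logarithmic potential of the shifted semicircle [19, 21]. The square root of the second moment has the same upper bound. To see this, replace $\log|\lambda|$ by the Lipschitz function $\log\max(|\lambda|,\varepsilon)$, apply Gaussian concentration, and let $\varepsilon\to0$.

These estimates are uniform for bounded $(E,\mu)$. The expected number of exceptions is thus an exponentially small fraction of the expected total, and Markov's inequality completes the proof.

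## C Comparison with the one-point complexity

The theorems above do not use this appendix. Every marginal stationary point of $h$ on an inner sphere $|x|^2=t$ is a zero of $\nabla F$. By Theorem 1 it is the center of a marginal manifold, and the manifold has energy $E$ when $h(x)=E+\int_t^1b$.

The inner sphere carries a mixed model with covariance $f(t\,\cdot)$. The annealed one-point formula [18] gives the complexity of these centers as

$$\Sigma_t(E)=1+\frac12\log\rho-\frac{2\rho}{1+\rho}-\frac{Y^2}{2W},$$

$$Y=E+\int_t^1b+\frac{2tb}{1+\rho},\qquad W=f-\frac{tf'}{1+\rho},$$

with all functions evaluated at $t$. Differentiation gives

$$Y'=\frac{tb\,\rho'(1-\rho)}{\rho(1+\rho)^2},\qquad W'=\frac{t^2b^2\rho'}{\rho(1+\rho)^2}.$$

The derivative of the complexity is then a perfect square:

$$\partial_t\Sigma_t=\frac{\rho'}{2\rho(1+\rho)^2}\Big(1-\rho-\frac{tbY}{W}\Big)^2 .$$

Evaluating it at $t=1$,

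$$\Sigma_t(E)=\Sigma_1(E)-\frac{a\,v_f}{2u_f^2}(E-E_{\rm th})^2(1-t)+O\big((1-t)^2\big).$$

Suppose that the annealed one-point complexity is correct for the inner models, which is the kind of assumption made in [3]. Then marginal manifolds exist at every energy where the marginal complexity $\Sigma_1(E)$ is positive, with no claim about their isolated eigenvalues. Their centers are exponentially numerous. The threshold is the one energy at which they are as numerous as the marginal points themselves, to first order in $1-t$.
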